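\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{conj}{Conjecture}[section]
\newtheorem{cla}{Claim}

\begin{document}

\title{A short proof of a stability result on matchings\\ in 3-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a $3$-graph on $n\geq 3s+2$ vertices that has neither $s+1$ disjoint edges nor a vertex cover of size $s$. Guo, Lu and Mao showed that
$e(H)\leq\max\{\binom n3-\binom{n-s}3-\binom{n-s-3}2+1,\binom{3s+2}3\}$
when $n$ is sufficiently large, as Frankl and Kupavskii had conjectured. We give a short self-contained proof that works for all $n\geq1000$. It uses only induction, shifting and counting, and it does not assume the Erd\H os Matching Conjecture for $3$-graphs.
\end{abstract}

\section{Introduction}

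A \emph{$k$-graph} $H$ on $[n]:=\{1,\ldots,n\}$ is a family of $k$-element subsets of $[n]$, called \emph{edges}, and $e(H)$ is their number. A \emph{matching} is a family of pairwise disjoint edges, and a \emph{vertex cover} is a set that meets every edge. We write $\nu(H)$ for the maximum size of a matching and $\tau(H)$ for the minimum size of a vertex cover. For $T\subseteq[n]$, the edges that avoid $T$ form the $k$-graph $H-T$ on $[n]\setminus T$. We abbreviate $H-\{v\}$ to $H-v$.

Let $H^k_{n,s}$ consist of the $k$-subsets of $[n]$ that meet $[s]$, and let $D^k_{n,s}$ consist of those contained in $[ks+k-1]$. Neither has $s+1$ disjoint edges.

\begin{conj}[Erd\H os Matching Conjecture \cite{E65}]\label{emc}
For $n\geq ks+k-1$, no $k$-graph $H$ on $[n]$ with $\nu(H)\leq s$ has more than $\max\{e(H^k_{n,s}),e(D^k_{n,s})\}$ edges.
\end{conj}

The case $k=2$ is a theorem of Erd\H os and Gallai \cite{EG}. The case $k=3$ is due to \L uczak and Mieczkowska \cite{LM} for large $n$ and to Frankl \cite{F17} for all $n$. Frankl, R\"odl and Ruci\'nski \cite{FRR} shortened Frankl's proof for $s\geq33$.

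The stability problem adds the condition $\tau(H)>s$, which rules out $H^k_{n,s}$ and its subgraphs. Put $S:=\{s+1,\ldots,s+k\}$. Let $HM^k_{n,s}$ be obtained from $H^k_{n,s-1}$ by adding $S$ and all $k$-sets that contain the vertex $s$ and meet $S$. It satisfies $\nu\leq s<\tau$, and for $k=3$ its size is
\[
h(n,s):=\binom n3-\binom{n-s}3-\binom{n-s-3}2+1.
\]
Hilton and Milner showed that this construction is optimal when $s=1$ and $n>2k$. We need only the following easy case, whose proof is recalled at the end of the paper.

\begin{thm}[Hilton and Milner \cite{HM}]\label{hm}
If $n\geq12$ and $H$ is a $3$-graph on $[n]$ with $\nu(H)\leq1<\tau(H)$, then $e(H)\leq h(n,1)=3n-8$.
\end{thm}

For general $s$, the optimality of $HM^k_{n,s}$ was proved by Bollob\'as, Daykin and Erd\H os \cite{BDE} for $n>2k^3s$, and by Frankl and Kupavskii \cite{FK19} for $k\geq3$ and $n\geq(2+o(1))sk$ as $s\to\infty$. The latter authors conjectured that the optimum is always attained by $HM^k_{n,s}$ or by one of the families $\{e\in\binom{[n]}k:|e\cap[(s+1)i-1]|\geq i\}$ with $2\leq i\leq k$. Guo, Lu and Mao \cite{GLM} settled the case $k=3$ for sufficiently large $n$. We reprove their theorem with an explicit threshold.

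\begin{thm}\label{main}
Let $n,s$ be integers with $n\geq1000$ and $n\geq3s+2$. Every $3$-graph $H$ on $[n]$ with $\nu(H)\leq s<\tau(H)$ satisfies
\begin{equation}\label{goal}
e(H)\leq\max\left\{h(n,s),\binom{3s+2}3\right\}.
\end{equation}
\end{thm}

The proof in \cite{GLM} uses the main theorems of \cite{BDE} and \cite{LM}, stability statements drawn from the proofs in \cite{LM}, fractional matchings, random sparsification and the Frankl--R\"odl theorem on almost perfect matchings. Recently Chi, Sun and Wang \cite{CSW} solved both Conjecture \ref{emc} and the stability problem for fixed $k$ and large $s$. Together with \cite{BDE}, this gives a second proof for large $n$. It passes through a sharp tail inequality for sums of random variables, a compactness argument and an analysis near each extremal family.

We use none of these tools. Call $H$ \emph{resilient} if $\nu(H-v)=\nu(H)$ for every vertex $v$ (this is $1$-resilience in the terminology of \cite{FW}). Induction on $s$ reduces Theorem \ref{main} to resilient $3$-graphs. Shifting then leaves two cases: $\tau(H)=s+1$, or $H$ is invariant under all shifts. In each case a direct count shows that $e(H)$ is at most
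\[
f(n,s):=\binom{3s+2}3+\frac52\,s(s+1)\max\left\{0,\,n-\frac{7s}2\right\},
\]
and one calculation compares this with (\ref{goal}).

Several ingredients come from earlier work. The idea of shifting as long as $\tau(H)>s+1$ is taken from Frankl and Kupavskii \cite{FK19}. Counting on three edges of a matching goes back to \cite{LM}. Deleting a vertex that lowers $\nu$ is a step of Frankl \cite{F17}. So are the set-up of Section \ref{stable}, Claims \ref{exch} and \ref{spare}, the upper bounds on the numbers of pairs, and most of the forbidden configurations used there; see also \cite{FRR}. Those two papers weigh pairs against missing triples by a case analysis of all the pairs on three matching edges. Our simplification is Claim \ref{wide}, which examines only the pairs between two of the three edges. With Claim \ref{narrow} it gives one bound for all $s\geq2$ and all $n$. The other simplification is that resilience makes the case $\tau(H)=s+1$ immediate.

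Section \ref{shift} recalls shifting. Sections \ref{small} and \ref{stable} treat the two cases, and Section \ref{end} carries out the induction.

\section{Shifting}\label{shift}

The facts in this section are standard; see \cite{F87,FK19}. Let $H$ be a $3$-graph on $[n]$ and let $i<j$. The \emph{shift} $S_{ij}(H)$ arises from $H$ by replacing each edge $e$ with $j\in e$ and $i\notin e$ by $(e\setminus\{j\})\cup\{i\}$, unless that triple already belongs to $H$. Clearly $e(S_{ij}(H))=e(H)$.

\begin{lm}\label{shiftlm}
We have $\nu(S_{ij}(H))\leq\nu(H)$ and $\tau(S_{ij}(H))\geq\tau(H)-1$.
\end{lm}

\begin{proof}
Let $M$ be a matching of $S_{ij}(H)$ that is not contained in $H$. Exactly one edge of $M$ is new, and it contains $i$ but not $j$. If another edge of $M$ contains $j$, then it was not moved, so replacing its vertex $j$ by $i$ gives an edge of $H$. Hence interchanging $i$ and $j$ turns $M$ into a matching of $H$.

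Edges that avoid $j$ are not moved, so adding $j$ to a vertex cover of $S_{ij}(H)$ gives a vertex cover of $H$.
\end{proof}

We call $H$ \emph{stable} if no shift changes it. In a stable $3$-graph, lowering the vertices of an edge gives an edge: if $\{v_1,v_2,v_3\}\in H$ and $u_1,u_2,u_3$ are distinct vertices with $u_i\leq v_i$, then $\{u_1,u_2,u_3\}\in H$. To see this, sort both triples and replace the vertices one at a time, starting with the smallest.

\section{Small cover case}\label{small}

\begin{lm}\label{smalllm}
Let $s\geq2$ and $n\geq3s+2$. If $H$ is a resilient $3$-graph on $[n]$ with $\nu(H)=s$ and $\tau(H)=s+1$, then $e(H)\leq f(n,s)$.
\end{lm}

\begin{proof}
Let $W$ be a vertex cover of size $s+1$. For $w\in W$, take a matching $M$ of size $s$ in $H-w$. Each of its edges meets $W\setminus\{w\}$, so $M$ uses all of $W\setminus\{w\}$. No two of the $n-3s-1$ vertices of $H-w$ missed by $M$ form an edge with $w$. Thus at least $\binom{n-3s-1}2$ non-edges meet $W$ exactly in $w$. Subtracting these from the triples that meet $W$, we get
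\[
e(H)\leq\sum_{i=1}^{s+1}\left(\binom{n-i}2-\binom{n-3s-1}2\right).
\]
The right side equals $\binom{3s+2}3-\binom{2s+1}3$ when $n=3s+2$. It grows by $\sum_{i=1}^{s+1}(3s+1-i)=\frac52s(s+1)$ whenever $n$ grows by one. Hence
\[
e(H)\leq\binom{3s+2}3+\frac52s(s+1)(n-3s-2)-\binom{2s+1}3.
\]
This is at most $f(n,s)$, because
\[
\binom{2s+1}3\geq\frac43s(s+1)(s-1)\geq\frac52s(s+1)\left(\frac s2-2\right).\qedhere
\]
\end{proof}

\section{Stable case}\label{stable}

Call $H$ \emph{saturated} if adding any new triple of $[n]$ increases $\nu(H)$.

\begin{lm}\label{stablelm}
Let $s\geq2$ and $n\geq3s+2$. If $H$ is a resilient, stable and saturated $3$-graph on $[n]$ with $\nu(H)=s$, then $e(H)\leq f(n,s)$.
\end{lm}

\begin{proof}
The case $n=3s+2$ is trivial, so let $n\geq3s+3$, and put $X:=[3s+2]$.

If $H-T$ has a matching of size $s$, then by stability it has one on the $3s$ smallest vertices outside $T$. Taking $T=\{1\}$ shows that $\nu(H-\{1,3s+2\})=s$. Let $d\geq2$ be the smallest vertex with $\nu(H-\{1,d\})=s$. Then $d\in X$, and taking $T=\{1,d\}$ gives a partition
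\[
X=\{1,d\}\cup B_1\cup\cdots\cup B_s,\qquad B_i=\{a_i<b_i<c_i\}\in H.
\]
We call the edges $B_i$ \emph{blocks}. Define the graph
\[
G:=\left\{P\in\binom X2:P\cup\{3s+3\}\in H\right\}.
\]
By stability, lowering the vertices of a pair of $G$ gives a pair of $G$.

\begin{cla}\label{exch}
For $0\leq t\leq s$, the union of $\{1,d\}$ and $t$ blocks does not contain $t+1$ pairwise disjoint members of $H\cup G$.
\end{cla}

Otherwise, adding the remaining blocks gives $s+1$ disjoint members of $H\cup G$ inside $X$. If $p$ of them are pairs, then exactly $p$ vertices of $[3s+3]$ are unused. Extend each pair by a different unused vertex. The resulting triples are edges by stability, so $\nu(H)>s$, a contradiction.

\begin{cla}\label{spare}
We have $\{1,d,a_k\}\in H$ for every $k\in[s]$.
\end{cla}

If $d<a_k$, this triple is obtained by lowering $B_k$. If $a_k<d$, then $\nu(H-\{1,a_k\})<s$ by the choice of $d$. So adding the triple cannot create a matching of size $s+1$, and it is an edge because $H$ is saturated. This proves Claim \ref{spare}.

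\medskip
Claim \ref{exch} with $t=0$ gives $\{1,d\}\notin G$. Hence every edge has at least two vertices in $X$, since otherwise it could be lowered to $\{1,d,3s+3\}$. If an edge has exactly two vertices in $X$, then they form a pair of $G$. Call a triple of $X$ \emph{missing} if it is not an edge, and let $m$ be the number of missing triples. Then
\begin{equation}\label{count}
e(H)\leq\binom{3s+2}3-m+(n-3s-2)\,e(G).
\end{equation}

We now show that the pairs of $G$ force many missing triples. For distinct $i,j,k\in[s]$, let $g_i$ count the pairs of $G$ that meet $B_i$ and no other block, and let $g_{ij}$ count those that meet both $B_i$ and $B_j$. Similarly, let $m_{ij}$ count the missing triples that meet $B_i$, $B_j$ and no other block, and let $m_{ijk}$ count those that meet $B_i$, $B_j$ and $B_k$.

\begin{cla}\label{narrow}
We have $g_i\leq4$, and $m_{ij}\geq g_i$ for every $j\neq i$.
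\end{cla}

The pairs counted by $g_i$ lie in the five-element set $\{1,d\}\cup B_i$, and any two of them meet by Claim \ref{exch}. So they form a star or a triangle, and $g_i\leq4$.

If $g_i>0$, then $\{1,a_i\}\in G$. There are six triples $\{d,x,y\}$ with $x\in\{b_i,c_i\}$ and $y\in B_j$. By Claim \ref{exch}, each of them is missing or has a missing complement in $\{d,b_i,c_i\}\cup B_j$. These twelve triples are distinct and meet both blocks, so $m_{ij}\geq6>g_i$. This proves Claim \ref{narrow}.

\begin{cla}\label{wide}
We have $g_{ij}\leq4$, and $m_{ijk}\geq\frac32g_{ij}$ for every $k\notin\{i,j\}$.
\end{cla}

Let $G_{ij}$ be the set of pairs counted by $g_{ij}$. We identify the triples that meet all three blocks with the elements of $B_i\times B_j\times B_k$. Claim \ref{exch}, applied with the edge $\{1,d,a_k\}$ of Claim \ref{spare}, gives the following rule.
\begin{itemize}
\item[$(*)$] If two disjoint triples of $B_i\times B_j\times\{b_k,c_k\}$ both avoid the same pair of $G_{ij}$, then at least one of them is missing.
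\end{itemize}

Suppose first that some pair of $G_{ij}$ contains $c_i$ or $c_j$, say $c_j$. Then $G$ contains $\{1,b_j\}$ and all three pairs $\{a_i,y\}$ with $y\in B_j$. Any further pair of $G_{ij}$ could be lowered to $\{b_i,a_j\}$, which together with $\{1,b_j\}$ and $\{a_i,c_j\}$ would contradict Claim \ref{exch}. So $g_{ij}=3$. Let $\pi$ be a cyclic permutation of $B_j$. For $y\in B_j$ and $\{z,z'\}=\{b_k,c_k\}$, rule $(*)$ applies to $\{b_i,y,z\}$ and $\{c_i,\pi(y),z'\}$. The six choices of $(y,z)$ involve twelve distinct triples, so $m_{ijk}\geq6$.

Now suppose that $G_{ij}\subseteq\{a_i,b_i\}\times\{a_j,b_j\}$, so that $g_{ij}\leq4$.
\begin{itemize}
\item If $g_{ij}\geq1$, then $\{a_i,a_j\}\in G$. The eight triples of $\{b_i,c_i\}\times\{b_j,c_j\}\times\{b_k,c_k\}$ form four complementary couples, so at least four are missing by $(*)$.
\item If $g_{ij}\geq3$, then $\{a_i,b_j\},\{b_i,a_j\}\in G$, so $\{1,c_i,c_j\}\notin H$ by Claim \ref{exch}. By stability, $\{c_i,c_j,a_k\}$ is a fifth missing triple.
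\item If $g_{ij}=4$, then $\{b_i,b_j\}\in G$. By $(*)$, one of $\{a_i,c_j,b_k\}$ and $\{c_i,a_j,c_k\}$ is a sixth missing triple.
\end{itemize}
Thus $g_{ij}=1,2,3,4$ gives $m_{ijk}\geq4,4,5,6$, respectively. This proves Claim \ref{wide}.

\medskip
Since $\{1,d\}\notin G$, the last two claims give
\[
e(G)=\sum_ig_i+\sum_{i<j}g_{ij}\leq4s+4\binom s2=2s(s+1).
\]
Averaged over the order of the indices, they also give $m_{ij}\geq\frac12(g_i+g_j)$ and $m_{ijk}\geq\frac12(g_{ij}+g_{ik}+g_{jk})$. Therefore
\[
m\geq\sum_{i<j}m_{ij}+\sum_{i<j<k}m_{ijk}
\geq\frac{s-1}2\sum_ig_i+\frac{s-2}2\sum_{i<j}g_{ij}\geq\frac{s-2}2\,e(G).
\]
Substituting into (\ref{count}), we obtain
\[
e(H)\leq\binom{3s+2}3+\left(n-\frac{7s}2-1\right)e(G)\leq f(n,s).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{end}

For $n\leq7s/2$ we have $f(n,s)=\binom{3s+2}3$. The next lemma covers the remaining range.

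\begin{lm}\label{calc}
If $s\geq2$, $n-s\geq660$ and $n\geq7s/2$, then $f(n,s)\leq h(n,s)$.
\end{lm}

\begin{proof}
Put $u:=n-7s/2\geq0$. The numbers $n-1,\ldots,n-s+1$ have mean $3s+u$ and variance $s(s-2)/12$. Since $HM^3_{n,s}$ contains $H^3_{n,s-1}$,
\[
h(n,s)\geq\sum_{i=1}^{s-1}\binom{n-i}2=(s-1)\left(\frac{(3s+u)(3s+u-1)}2+\frac{s(s-2)}{24}\right).
\]
Subtracting $f(n,s)=\frac12s(3s+1)(3s+2)+\frac52s(s+1)u$ gives
\[
h(n,s)-f(n,s)\geq\frac s{24}\left(s^2-255s+14\right)+\frac u2\left((s-1)u+s^2-12s+1\right).
\]
Both terms are nonnegative if $s\geq255$. Otherwise let $r:=255-s>0$. The first term is then at least $-s^2r/24\geq-11sr$. Also $u=(n-s)-5s/2\geq20+5r/2$, and $s^2-12s+1\geq-19(s-1)$ because $s\geq2$. So the second term is at least
\[
\frac{s-1}2\,u(u-19)\geq\frac s4\cdot20\cdot\frac{5r}2>11sr.\qedhere
\]
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}
The hypotheses imply $s\geq1$ and $n-s>2n/3>660$. We prove (\ref{goal}) for all $n\geq3s+2$ with $n-s\geq660$, by induction on $s$. The case $s=1$ is Theorem \ref{hm}, so let $s\geq2$. Among the $3$-graphs on $[n]$ with $\nu\leq s<\tau$, choose $H$ with the most edges and, subject to this, with $\sum_{e\in H}\sum_{v\in e}v$ smallest. It suffices to prove (\ref{goal}) for this $H$.

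Suppose first that $\nu(H-v)\leq s-1$ for some vertex $v$. As $\tau(H-v)>s-1$, the induction hypothesis gives
\[
e(H)\leq\binom{n-1}2+\max\left\{h(n-1,s-1),\binom{3s-1}3\right\}.
\]
Since $\binom{n-1}2+h(n-1,s-1)=h(n,s)$, we may assume that $\binom{3s-1}3>h(n-1,s-1)$. Then $s\geq3$, because $h(n-1,1)=3n-11>10$. Moreover $f(n-1,s-1)>h(n-1,s-1)$, so Lemma \ref{calc} forces $n-1<7(s-1)/2$. Hence $\binom{n-1}2<7(s-1)^2<3\binom{3s-1}2$, and
\[
e(H)\leq\binom{3s-1}3+3\binom{3s-1}2\leq\binom{3s+2}3.
\]

We may therefore assume that $\nu(H)=s$ and that $H$ is resilient. If $\tau(H)=s+1$, then $e(H)\leq f(n,s)$ by Lemma \ref{smalllm}.

If $\tau(H)\geq s+2$, then every shift of $H$ still satisfies $\nu\leq s<\tau$, by Lemma \ref{shiftlm}. A shift that changed $H$ would keep $e(H)$ and lower $\sum_{e\in H}\sum_{v\in e}v$, so $H$ is stable. Adding an edge cannot lower $\tau$, so the maximality of $e(H)$ shows that $H$ is saturated. Thus $e(H)\leq f(n,s)$ by Lemma \ref{stablelm}.

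In both cases (\ref{goal}) follows, from the definition of $f$ if $n\leq7s/2$ and from Lemma \ref{calc} otherwise. \qed

\bigskip
\noindent\textbf{Remark:} For completeness, here is a routine proof of Theorem \ref{hm}. Any two edges of $H$ meet. If $\tau(H)\geq3$, then every set of at most two vertices is avoided by some edge. So each pair lies in at most $3$ edges, each vertex lies in at most $9$, and $e(H)\leq27\leq3n-8$.

Otherwise let $\{x,y\}$ be a vertex cover. Let $A$ and $B$ be the sets of pairs in $[n]\setminus\{x,y\}$ that form an edge with $x$ and with $y$, respectively, where $|A|\leq|B|$. Both are nonempty, and every pair of $A$ meets every pair of $B$. If $|A|=1$, then $|B|\leq2n-7$. If $A$ has two disjoint pairs, then $|B|\leq4$. If $A$ has two pairs $\{u,v\}$ and $\{u,w\}$, then every pair of $B$ contains $u$ or equals $\{v,w\}$. In this last case either $|B|\leq n-3$, or $|B|=n-2$ and $|A|=2$. So $|A|+|B|\leq2n-6$ in every case, and $e(H)\leq(n-2)+|A|+|B|\leq3n-8$.

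\end{document}
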